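\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{{\mathbb A}}\newcommand{\BB}{{\mathbb B}}\newcommand{\BC}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}\newcommand{\BQ}{{\mathbb Q}}\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}\newcommand{\CH}{{\mathcal H}}\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}\newcommand{\CR}{{\mathcal R}}\newcommand{\RN}{{\mathrm N}}
\newcommand{\fa}{{\mathfrak a}}\newcommand{\fn}{{\mathfrak n}}\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ad}{{\mathrm{ad}}}\newcommand{\End}{{\mathrm{End}}}\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}\newcommand{\ord}{{\mathrm{ord}}}\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Res}{{\mathrm{Res}}}\newcommand{\tr}{{\mathrm{tr}}}\newcommand{\Vol}{{\mathrm{Vol}}}
\newcommand{\Pet}{{\mathrm{Pet}}}\newcommand{\diag}{{\mathrm{diag}}}\newcommand{\St}{{\mathrm{St}}}
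\newcommand{\matrixx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\ov}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}\newcommand{\bs}{\backslash}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Explicit Gross-Zagier and Waldspurger Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Main Results}
\subsection{Introduction}

Waldspurger \cite{Wal} expressed the central value of a Rankin L-series through a toric period. Yuan-Zhang-Zhang \cite{YZZ}, extending Gross-Zagier \cite{GZ}, expressed the central derivative through the height of a Heegner point. Both formulae contain a product of local integrals, which must be evaluated before any exact comparison with the conjecture of Birch and Swinnerton-Dyer can be made. Building on Gross \cite{Gross} and Gross-Prasad \cite{GP}, Cai-Shu-Tian carried out this evaluation for arbitrary ramification and central character. We give a shorter proof of their results \cite[Theorems 1.5, 1.6, 1.8, 1.9]{CST}, which are Theorems \ref{GZ}, \ref{W} and \ref{variation} below. Like them, we start from the formulae of \cite{Wal} and \cite{YZZ}. No result of \cite{CST} is used.

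The most familiar case is that of an elliptic curve $E/\BQ$ of conductor $N$, with newform $\phi=\sum a_nq^n$ and a parametrization $f:X_0(N)\to E$ sending $\infty$ to $O$. Let $K$ be imaginary quadratic of discriminant $D$, and let $\chi$ be a primitive character of $\Pic(\CO_c)$, where $\CO_c=\BZ+c\CO_K$ and $(c,N)=1$. Suppose that each $p|N$ either splits in $K$, or satisfies $p\CO_K=\fp^2$, $p\|N$ and $\chi([\fp])\ne a_p$. Choose a proper ideal $\fn$ with $\CO_c/\fn\cong\BZ/N\BZ$, and put $P^0_\chi(f)=\sum_{[\fa]\in\Pic(\CO_c)}f(\BC/\fa\to\BC/\fa\fn^{-1})\otimes\chi([\fa])$. Theorem \ref{GZ} then reads as follows.

\begin{thm}[Gross-Zagier, Cai-Shu-Tian]\label{A}
With $\wh h_K$ the N\'eron-Tate height over $K$, the finite L-series satisfies
$$L'(1,E,\chi)=2^{-\#\{p|(N,D)\}}\cdot\frac{8\pi^2\iint_{\Gamma_0(N)\bs\CH}|\phi|^2\,dx\,dy}{[\CO_c^\times:\BZ^\times]^2\sqrt{|Dc^2|}}\cdot\frac{\wh h_K(P^0_\chi(f))}{\deg f}.$$
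\end{thm}

The main difficulty in the general theorems lies at the nonsplit places where $\chi$ is ramified, with conductor exponent $c$ at least that of the representation $\sigma$. There one must integrate the matrix coefficient $\Phi$ of the new vector against $\chi$. File-Martin-Pitale \cite{FMP} treat principal series, special and supercuspidal representations separately. Vatsal \cite{Vat} gives a simpler construction of test vectors, using the theorem of Casselman and Silberger that, up to a finite dimensional piece, the restriction of $\sigma$ to a maximal compact subgroup depends only on the central character. The argument closest to ours is that of \cite[\S3.4]{CST}, and we owe to it the observation that $\Phi$ is constant on large pieces of the torus. It goes on to sum $\chi$ over lists of coset representatives, and to compute the surviving values of $\Phi$ according to the type of $\sigma$ and the ramification of its central character. The answers involve adjoint L-factors, which finally cancel against a separate table of Whittaker norms.

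We cancel these factors at the outset and do not divide $\Phi$ by $\Phi(1)$. The integral then has a value in which $\sigma$ does not appear:
\begin{equation}\label{key}
\int_{K_v^\times/F_v^\times}\Phi(t)\chi(t)\,dt=(1-q_v^{-1})^{-1}\,\Vol(\CO_{c,v}^\times/\CO_v^\times).
\end{equation}
Its proof does not depend on the type of $\sigma$ or on the central character either. One matrix factorization gives a formula for $\Phi$ on the whole torus (Lemma \ref{radial}). The formula shows that $\Phi$ is invariant under a subgroup on which $\chi$ is nontrivial, except for a jump on $F_v^\times\CO_{c,v}^\times$. The size of the jump involves only the value $1$ of the new vector on the units.

The identity \eqref{key} also forces the quaternion algebra to be split, so the conductor estimates for root numbers used in \cite{CST} are not needed. We need no Macdonald formula, no adjoint L-factor at a ramified place, no general classification of Eichler orders and no Eichler symbols. The global reduction follows the plan of \cite{CST}, except that we compute only a ratio of volumes. The Rankin-Selberg computation and the use of zeta integrals at split places are classical.

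\s{\bf Notations for First Two Sections}. Let $F$ be a number field of degree $d$, with integers $\CO$, different $\delta$ and ad\`eles $\BA$. Write $\|b\|$ for the norm of an ideal, and $\wh M=M\otimes\wh\BZ$. From now on L-series include their factors at infinity, and a superscript $(\Sigma)$ removes the factors in $\Sigma$. In particular $\zeta=\prod_v\zeta_v$ is the zeta function of $F$ completed by $\pi^{-s/2}\Gamma(s/2)$ and $2(2\pi)^{-s}\Gamma(s)$. Let $K/F$ be a quadratic field extension, with character $\eta$, relative discriminant $D$ and absolute discriminant $D_K$, and put $\CO_b=\CO+b\CO_K$. Norms and reduced norms to $F$ are written $\RN$.

Let $\psi$ be the standard character of $F\bs\BA$. On $F_v$, $K_v$ and a quaternion algebra $B_v$ take the measures $dx$ self-dual for $\psi_v(\tr(xy))$. On their multiplicative groups take respectively
$$\zeta_v(1)\frac{dx}{|x|},\qquad \zeta_v(1)L(1,\eta_v)\frac{dx}{|\RN x|},\qquad \zeta_v(1)\frac{dx}{|\RN x|^2}.$$
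Then $\BC^\times/\BR^\times$ has volume $2$, $K^\times\BA^\times\bs K_\BA^\times$ has volume $2L(1,\eta)$, and $B^\times\BA^\times\bs B_\BA^\times$ has volume $2$. Integration over the last space defines the bilinear pairing $\pair{\ ,\ }_\Pet$.

If $B\otimes_\BQ\BR=\BH^r\times M_2(\BR)^s\times M_2(\BC)^t$ and $U\subset\wh B^\times$ is open and compact, put
$$X_U=B_+^\times\bs(\CH_2^s\times\CH_3^t)\times\wh B^\times/U,\qquad \pair{\ ,\ }_U=\tfrac12\Vol(X_U)\pair{\ ,\ }_\Pet.$$
The hyperbolic spaces carry the measures $dx\,dy/4\pi y^2$ and $dx\,dy\,dz/\pi^2z^3$. If $s+t=0$, the point $[g]$ has mass $[B^\times\cap gUg^{-1}:F^\times\cap U]^{-1}$. As usual $U_0(N)\subset\GL_2(\wh\CO)$ consists of the matrices with bottom row $\equiv(0,*)$ modulo $N$, and $U_1(N)$ of those with bottom row $\equiv(0,1)$.

Let $\sigma$ be a cuspidal representation of $\GL_2(\BA)$ of conductor $N$. The new line of $\sigma_v$ is the line fixed by $U_1(N)_v$ if $v$ is finite \cite{Cass}. If $v$ is infinite, it is the line of minimal weight among the vectors fixed by all $\diag(u,1)$ with $|u|=1$ \cite{Popa}. Abbreviate $W(\diag(y,1))$ to $W(y)$, and normalize the new vector $W_v$ of the $\psi_v$-Whittaker model by
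$$|\delta|_v^{s-1/2}\int_{F_v^\times}W_v(y)|y|^{s-1/2}d^\times y=L(s,\sigma_v),$$
where $|\delta|_v=1$ for $v|\infty$. The {\em normalized new vector} of $\sigma$ is the form with Whittaker function $\prod_vW_v$. Define $W'_v$ in the same way from $(\wt\sigma_v,\psi_v^{-1})$, and put
$$\Omega(\sigma_v)=\pair{W_v,W'_v}:=\int_{F_v^\times}W_v(y)W'_v(y)\,d^\times y.$$
Since $\sigma_v$ is unitary up to twist, this integral converges absolutely and defines a nonzero invariant pairing between the two Whittaker models \cite{JL,Bar}.

\subsection{The Explicit Gross-Zagier Formula}

We use the setting of \cite[Chapter 1]{YZZ}. Let $F$ be totally real and $K$ totally imaginary. Let $\BB$ be a totally definite incoherent quaternion algebra over $\BA$, with Shimura curves $X_U$, Jacobians $J_U$ and limit $X$. Apart from cusps, $X_U(\BC)$ is the space $X_U$ above for a quaternion algebra $B$ with $\wh B=\BB_f$ and $s=1$. Map $X_U$ to $J_U\otimes\BQ$ by the Hodge class.

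Let $A/F$ be a simple abelian variety parametrized by $X$, and $M=\End^0(A)$. Then $\pi_A=\varinjlim\Hom^0(J_U,A)$ is a representation of $\BB^\times$ over $M$. It is dual to $\pi_{A^\vee}$ under
$$(f_1,f_2)_U=\frac{\Vol(X_U)}{\Vol(X_{U'})}\,f_{1,U'}\circ f_{2,U'}^\vee\qquad(U'\text{ small}).$$
Let $L/M$ be a finite extension and $\chi:K^\times\bs K_\BA^\times\to L^\times$ a character of finite order. Put $\pi=\pi_A\otimes_ML$. Let $\omega$ be its central character and $\sigma$ its transfer to $\GL_2$, of conductor $N$. With $\epsilon(\BB_v)=1$ for $\BB_v$ split and $-1$ otherwise, assume
\begin{equation}\label{hyp}
\omega\cdot\chi|_{\BA^\times}=1,\qquad \epsilon(1/2,\pi_v,\chi_v)=\chi_v\eta_v(-1)\epsilon(\BB_v)\quad\text{for all }v.
\end{equation}
Then $L(s,A,\chi)=L(s-\frac12,\pi,\chi)$ has sign $-1$, and we may fix an embedding $K_\BA\subset\BB$.

For finite $v$ put $n_v=\ord_vN$, and let $c_v\ge0$ be minimal such that $\chi_v$ is trivial on $(1+\varpi_v^{c_v}\CO_{K_v})\cap\CO_{K_v}^\times$. Let $c$ be the ideal with exponents $c_v$, and define
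$$\begin{aligned}
\Sigma_1&=\{v\text{ finite and nonsplit in }K:\ c_v<n_v\},\qquad \Sigma_D=\{v\in\Sigma_1:\ v|D\},\\
\Sigma&=\{v|(N,c)\}\cup\{v|D:\ n_v\ge2\}\cup\{v|\infty:\ v\text{ nonsplit in }K\}.
\end{aligned}$$
Let $c_1$ be the part of $c$ prime to $\Sigma_1$.

\begin{defn}\label{adm}
An order $\CR=\prod_vR_v$ of $\BB_f$ is admissible if it has reduced discriminant $N$, if $\CR\cap\wh K=\wh\CO_{c_1}$, and if for $v|(c_1,N)$ the order $R_v$ is the intersection of two maximal orders meeting $K_v$ in the orders of conductor exponents $c_v$ and $\max(c_v-n_v,0)$.
\end{defn}

Fix such an order and put $U=\CR^\times$. Let $v|N$ with $v\notin\Sigma_1$. By Lemma \ref{orders}, $R_v$ is an Eichler order, so its two diagonal entries give two homomorphisms $R_v\to\CO_v/N$. Choose one of them, $\lambda_v$. The choice is free unless $0<c_v<n_v$. In that case $K_v=F_v\times F_v$, and the two homomorphisms restrict on $\CO_{c,v}$ to the two projections. Numbering the factors so that $\lambda_v$ is the second projection, we require $\chi_v(\,\cdot\,,1)$ to have conductor exponent $c_v$. At least one choice qualifies.

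\begin{defn}\label{test}
Let $V(\pi,\chi)$ consist of the $f\in\pi$ on which $R_v^\times$ acts by $\omega_v\circ\lambda_v$ for finite $v\notin\Sigma_1$ (trivially if $v\nmid N$), and $K_v^\times$ acts by $\chi_v^{-1}$ for $v\in\Sigma_1$.
\end{defn}

Let $h$ be the order of $\Pic_{K/F}(\CO_{c_1})=\wh K^\times/K^\times\wh F^\times\wh\CO_{c_1}^\times$, and $\kappa$ the kernel of $\Pic(\CO)\to\Pic(\CO_{c_1})$. Fix a point $P\in X^{K^\times}$. For $f\in\pi$, let $P_\chi^0(f)$ be $h$ times the mean of $f(P)^{\mathrm{rec}(t)}\chi(t)$ over $K^\times\wh F^\times\bs\wh K^\times$. For $f\in V(\pi,\chi)$ this is simply the sum over $\Pic_{K/F}(\CO_{c_1})$, by Lemma \ref{lines}. Let $\pair{\ ,\ }_{K,L}$ be the $L$-linear N\'eron-Tate pairing over $K$.

Finally, let $\phi\in\sigma$ be the Hilbert newform. Its Whittaker function has components $W_v$ at the finite places and $ye^{-2\pi y}1_{y>0}$ at the infinite ones. Let $(\phi,\phi)_{U_0(N)}$ be the integral of $|\phi|^2$ over $X_{U_0(N)}$, taken with $dx\,dy/y^2$ on each half plane.

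\begin{thm}[Explicit Gross-Zagier Formula]\label{GZ}
Assume \eqref{hyp}, and put $u_1=\#\kappa\cdot[\CO_{c_1}^\times:\CO^\times]$. Then $V(\pi,\chi)$ is a line. For nonzero $f_1\in V(\pi,\chi)$ and $f_2\in V(\wt\pi,\chi^{-1})$, defined by the same $\CR$ and $\lambda_v$, we have in $L\otimes_\BQ\BC$
$$L'^{(\Sigma)}(1,A,\chi)=2^{-\#\Sigma_D}\cdot\frac{(8\pi^2)^d(\phi,\phi)_{U_0(N)}}{u_1^2\sqrt{|D_K|\,\|c_1\|^2}}\cdot\frac{\pair{P^0_\chi(f_1),P^0_{\chi^{-1}}(f_2)}_{K,L}}{(f_1,f_2)_U}.$$
\end{thm}

\subsection{The Explicit Waldspurger Formula}

Now let $K/F$ be any quadratic extension of number fields, and $B$ a quaternion algebra over $F$. Let $\pi$ be a cuspidal representation of $B_\BA^\times$, with central character $\omega$ and cuspidal transfer $\sigma$ to $\GL_2$. Let $\chi$ be a Hecke character of $K$ satisfying \eqref{hyp} for $\BB=B_\BA$, and fix an embedding $K\subset B$.

The preceding definitions carry over, with one addition to Definition \ref{test}. For $v|\infty$ fix a maximal compact subgroup of $B_v^\times$ containing that of $K_v^\times$. We require the latter group to act on $f$ by $\chi_v^{-1}$, and $f$ to have minimal weight subject to this. For $f\in\pi$, let $P^0_\chi(f)$ be $h$ times the mean of $f\chi$ over $K^\times\BA^\times\bs K_\BA^\times$.

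For an order $\CO'$ in a number field, let $\varrho(\CO')$ be its regulator divided by its number of roots of unity. Let $r_{K/F}$ be the rank of $\CO_K^\times/\CO^\times$. Put
$$\nu=2^{-r_{K/F}}\#\kappa\,\frac{\varrho(\CO)}{\varrho(\CO_{c_1})},\qquad C_\infty=\prod_{v|\infty}C_v,\qquad
C_v=\begin{cases}\pi/(2\,\Omega(\sigma_v)),&K_v/F_v=\BC/\BR,\\ \Omega(\sigma_v\otimes\chi_{1,v})/\Omega(\sigma_v),&K_v=F_v\times F_v,\end{cases}$$
where $\chi_{1,v}=\chi_v(\,\cdot\,,1)$.

\begin{thm}[Explicit Waldspurger Formula]\label{W}
Assume \eqref{hyp}, and let $\phi_1^0\in\sigma$ and $\phi_2^0\in\wt\sigma$ be the normalized new vectors. Then $V(\pi,\chi)$ is a line, and for nonzero $f_1\in V(\pi,\chi)$ and $f_2\in V(\wt\pi,\chi^{-1})$,
$$L^{(\Sigma)}(1/2,\pi,\chi)=2^{2-\#\Sigma_D}\,C_\infty\cdot\frac{\pair{\phi_1^0,\phi_2^0}_{U_0(N)}}{\nu^2\sqrt{|D_K|\,\|c_1\|^2}}\cdot\frac{P^0_\chi(f_1)P^0_{\chi^{-1}}(f_2)}{\pair{f_1,f_2}_U}.$$
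\end{thm}

In either setting, for pure tensors $f_1,f_2$ with nonzero pairing, put
$$\beta_v^0(f_1,f_2)=\int_{K_v^\times/F_v^\times}\frac{\pair{\pi_v(t)f_{1,v},f_{2,v}}}{\pair{f_{1,v},f_{2,v}}}\chi_v(t)\,dt.$$

\begin{thm}[Variations]\label{variation}
Let $f_1',f_2'$ be pure tensors with nonzero pairing, whose components are proportional to those of $f_1,f_2$ outside a finite set $S$. Suppose $\beta_v^0(f_1',f_2')\neq0$ for $v\in S$. Then the formulae of Theorems \ref{GZ} and \ref{W} hold for $f_1',f_2'$ once the right side is multiplied by $\prod_{v\in S}\beta^0_v(f_1,f_2)/\beta^0_v(f_1',f_2')$.
\end{thm}

\s{\bf Remark}. (1) In \cite{CST} the choice of $\lambda_v$ is left implicit in the statements; ours includes the one made in their computation. When $0<c_v<n_v$ they also restrict the $K_v^\times$-conjugacy class of $R_v$, which we do not need to do. The domain of the Petersson integral is the one used in their proof and in their Proposition 1.11. We use the factor $h$ in both variations, as the case $S=\emptyset$ requires.

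(2) Contrary to what is stated in \cite{CST}, an admissible order can fail to exist at an inert place with $0<c_v<n_v$. At the end of \S\ref{comp} we give an example and show how to read the formulae in that situation.

\section{Reduction to Local Theory}

The two theorems are proved together. In the Gross-Zagier setting it suffices to argue at each embedding $L\to\BC$, and we fix one. Let $Q(f_1,f_2)$ be the last fraction in Theorem \ref{GZ} or \ref{W}, and accordingly let $\CL$ be $L'(1/2,\pi,\chi)$ or $L(1/2,\pi,\chi)$. Write $L_v=L(1/2,\pi_v,\chi_v)$. The formulae of Yuan-Zhang-Zhang and Waldspurger \cite[Theorems 1.2 and 1.4]{YZZ} both state that, for pure tensors with nonzero pairing,
\begin{equation}\label{input}
Q(f_1,f_2)=\frac{h^2\,\zeta(2)\,\CL}{4L(1,\eta)^2L(1,\sigma,\ad)\Vol(X_U)}\prod_v\frac{L(1,\eta_v)L(1,\sigma_v,\ad)}{\zeta_v(2)L_v}\,\beta_v^0(f_1,f_2).
\end{equation}
To match normalizations, note that the periods of \cite{YZZ} are $P^0_\chi/h$. Their period formula has $8$ in place of $4$ and uses $\pair{\ ,\ }_\Pet$. Their height formula uses heights over $F$, which are half of ours, and the area $dx\,dy/2\pi y^2$, which is twice ours.

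\subsection{The Petersson Pairing}

\begin{prop}\label{Petersson}
We have
$$\pair{\phi_1^0,\phi_2^0}_\Pet=\frac{2L(1,\sigma,\ad)}{\zeta(2)}\prod_v\frac{\zeta_v(2)\,\Omega(\sigma_v)}{\zeta_v(1)L(1,\sigma_v,\ad)}.$$
\end{prop}

\begin{proof}
This is the Rankin-Selberg method \cite{JS}; we recall it to fix the constant. Take a Schwartz function $\varphi=\otimes\varphi_v$ on $\BA^2$ with $\int\varphi_v=1$ for all $v$. By Poisson summation,
$$E(g,s)=|\det g|^s\int_{F^\times\bs\BA^\times}\sum_{0\ne\xi\in F^2}\varphi(z\xi g)|z|^{2s}d^\times z$$
has residue $\frac12\Res_{s=1}\zeta$ at $s=1$. The integral of $\phi_1^0\phi_2^0E$ unfolds to the product of the
$$Z_v(s)=\int_{\smat{1}{*}{0}{1}\bs\GL_2(F_v)}W_v(g)W_v'(g)\varphi_v((0,1)g)|\det g|^sdg.$$
These converge absolutely for $\mathrm{Re}(s)\ge1$, and almost all equal $\zeta_v(s)L(s,\sigma_v,\ad)/\zeta_v(2)$. Write $g=\smat{y}{x}{0}{1}g_\xi$, where $g_\xi$ has determinant $1$ and bottom row $\xi$. Then $|\det g|\,dg=dx\,d^\times y\,d\xi$, so invariance of the local pairing gives $Z_v(1)=\Omega(\sigma_v)$. Now compare residues at $s=1$.
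\end{proof}

\subsection{Volumes of Level $U$}

\begin{lem}\label{volume}
For $U\supset\wh\CO^\times$, the product $\Vol(X_U)\Vol(U)$ depends only on $F$, and not on $B$ or $U$.
\end{lem}

\begin{proof}
The space $Y=B^\times F_\infty^\times\bs B_\BA^\times/\wh\CO^\times$ covers $B^\times\BA^\times\bs B_\BA^\times$ with degree the class number $h_F$, so it has volume $2h_F$. We obtain $X_U$ on dividing $Y$ by $U/\wh\CO^\times$ and by a maximal connected compact subgroup of each $B_v^\times/F_v^\times$, $v|\infty$. The stabilizers are trivial almost everywhere if $s+t>0$, and are accounted for by the masses if $s+t=0$. Hence
$$2h_F=\Vol(X_U)\,\Vol(U/\wh\CO^\times)\prod_{v|\infty}m_v,$$
where the measure on $B_v^\times/F_v^\times$ pushes forward to $m_v$ times the chosen measure on $\BC\setminus\BR$, on $\CH_3$, or on a point.

Only at a real place could $m_v$ depend on $B$. On $\BH$ the self-dual measure is $4$ times Lebesgue measure, so $m_v=4\Vol(S^3/\pm1)=4\pi^2$. On $\mathrm{PGL}_2(\BR)$ the measure in Iwasawa coordinates is $dx\,dy\,d\theta/y^2$ with $0\le\theta<\pi$, so again $m_v=4\pi^2$.
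\end{proof}

Thus $\Vol(X_{U_0(N)})/\Vol(X_U)=\prod_v\gamma_v$, where $\gamma_v=\Vol(R_v^\times)/\Vol(U_0(N)_v)$ for finite $v$ and $\gamma_v=1$ for $v|\infty$.

\subsection{The Class Number of Level $c_1$}

For finite $v$ put $i_v=[\CO_{K_v}^\times:\CO_{c_1,v}^\times]$.

\begin{lem}\label{class}
We have $h=\nu\,L(1,\eta)\,\|D\delta\|^{1/2}\prod_vi_v$.
\end{lem}

\begin{proof}
With $j=[\CO_K^\times:\CO_{c_1}^\times]$ we have
$$h=\#\kappa\cdot\#\Pic(\CO_{c_1})/h_F,\qquad \#\Pic(\CO_{c_1})=h_Kj^{-1}\prod_vi_v,\qquad \varrho(\CO_{c_1})=j\varrho(\CO_K).$$
Combine these with the quotient of the class number formulae of $K$ and $F$, which is
$L(1,\eta)\|D\delta\|^{1/2}=2^{r_{K/F}}h_K\varrho(\CO_K)/(h_F\varrho(\CO))$.
\end{proof}

\subsection{Proof of Main Results}

For $f_1,f_2$ as in the theorems, put
$$J_v=\frac{L(1,\eta_v)}{\zeta_v(1)}\,\Omega(\sigma_v)\,\beta_v^0(f_1,f_2)\,\gamma_v.$$
In the next statement, which is proved in Section 3, a condition in square brackets stands for $1$ if it holds and $0$ if not.

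\begin{prop}\label{local}
The local conditions defining $V(\pi,\chi)$ and $V(\wt\pi,\chi^{-1})$ cut out lines which pair nontrivially, and
$$J_v=L_v^{[v\notin\Sigma]}\cdot\begin{cases}2^{[v\in\Sigma_D]}\,|D|_v^{1/2}\,|c_1|_v^{-1}\,i_v^{-2},&v\nmid\infty,\\ C_v^{-1},&v|\infty.\end{cases}$$
\end{prop}

\s{\bf Proof of Theorem \ref{W}}. Multiply \eqref{input} by $\pair{\phi_1^0,\phi_2^0}_{U_0(N)}$. By Proposition \ref{Petersson} and Lemma \ref{volume}, all adjoint factors and all values of zeta functions at $2$ cancel, leaving
$$Q(f_1,f_2)\pair{\phi_1^0,\phi_2^0}_{U_0(N)}=\frac{h^2\CL}{4L(1,\eta)^2}\prod_v\frac{J_v}{L_v}.$$
Insert Lemma \ref{class} and Proposition \ref{local}. The $i_v$ cancel and $|D_K|=\|D\delta^2\|$, so in both settings
\begin{equation}\label{final}
Q(f_1,f_2)\pair{\phi_1^0,\phi_2^0}_{U_0(N)}=2^{\#\Sigma_D-2}\,C_\infty^{-1}\,\nu^2\sqrt{|D_K|}\,\|c_1\|\cdot\CL\prod_{v\in\Sigma}L_v^{-1}.
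\end{equation}
This gives Theorem \ref{W}.\qed

\s{\bf Proof of Theorem \ref{GZ}}. The central value vanishes, so $\CL\prod_{v\in\Sigma}L_v^{-1}=L'^{(\Sigma)}(1,A,\chi)$. It remains to evaluate three constants in \eqref{final}.
\begin{enumerate}
\item[(i)] We have $r_{K/F}=0$, and the regulator of $\CO^\times$ gains a factor $2^{d-1}$ when computed in $K$. So $\nu=2^{1-d}u_1$.
\item[(ii)] For $v|\infty$ we have $W_v(y)=|y|e^{-2\pi|y|}$. So $\Omega(\sigma_v)=2(4\pi)^{-2}$ and $C_v=4\pi^3$.
\item[(iii)] The form $\phi_1^0=\ov{\phi_2^0}$ is the orthogonal sum of the $2^d$ translates of $\phi$ by the matrices $\diag(\pm1,1)$ at infinity. So $\pair{\phi_1^0,\phi_2^0}_{U_0(N)}=2^d(4\pi)^{-d}(\phi,\phi)_{U_0(N)}$.
\end{enumerate}
The theorem follows, since $4\cdot2^{2d-2}(4\pi^3)^d(2\pi)^{-d}=(8\pi^2)^d$.\qed

\s{\bf Proof of Theorem \ref{variation}}. In \eqref{input}, passing from $f_1,f_2$ to $f_1',f_2'$ changes only the factors $\beta^0_v$ with $v\in S$.\qed

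\section{Local Theory}

\s{\bf Notations}. Fix a place $v$ and drop it from the notation, so that $n$, $c$, $c_1$ now denote exponents, $\Omega=\Omega(\sigma)$ and $L=L(1/2,\pi,\chi)$. The theorem of Tunnell and Saito \cite{Tunnell,Saito} says that $\Hom_{K^\times}(\pi,\chi^{-1})$ has dimension $1$ if the sign condition in \eqref{hyp} holds, and $0$ otherwise. Thus, of $\sigma$ and its transfer to the division algebra (if there is one), $\pi$ is the only one carrying such a functional. By {\em twisting by $\mu$} we mean replacing $(\pi,\chi)$ by $(\pi\otimes\mu,\ \chi\cdot\mu^{-1}\circ\RN)$. This changes neither $\beta^0$ nor $L$.

Until \S\ref{comp} the place is finite, with $\fp=\varpi\CO$ and $q=\#\CO/\fp$. Put $\CO_j=\CO+\varpi^j\CO_K$. Counting units modulo $\varpi^{c_1}$ gives $i=q^{c_1}/L(1,\eta)$ when $c_1>0$. If $K$ is a field, $e$ is its ramification index and $\varpi_K$ a uniformizer.

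We change normalizations so that $\psi$ has conductor $\CO$ and
$$\Vol(\CO^\times)=\Vol(\CO_K^\times/\CO^\times)=W(1)=W'(1)=1.$$
The former Whittaker function was $|\delta|^{-1/2}W(\delta y)$, and the former volumes were $|\delta|^{1/2}$ and $|D\delta|^{1/2}$. So the change divides $J$ by $|D|^{1/2}$, and the identity to be proved becomes
\begin{equation}\label{goal}
J=\frac{L(1,\eta)}{\zeta(1)}\,\Omega\,\beta^0\gamma=2^{[v\in\Sigma_D]}\,q^{c_1}i^{-2}\,L^{[v\notin\Sigma]}.
\end{equation}

We use two standard facts about new vectors \cite{Cass,Sch}.
\begin{enumerate}
\item[(N1)] The group $U_0(\fp^n)$ acts on $W$ by $\omega$ of the lower right entry (trivially if $n=0$). The function $W(y)$ depends only on $|y|$, vanishes for $|y|>1$, and has Mellin transform $L(s,\sigma)$.
\item[(N2)] Suppose $\omega$ has conductor exponent less than $n$. If $n\geq2$, then $L(s,\sigma)=1$. If $n=1$, then $\sigma=\St\otimes\mu$ with $\mu$ unramified, and $L(s,\sigma)=L(s+\frac12,\mu)$.
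\end{enumerate}
Note that the conductor exponent of $\omega$ is at most $c$.

\subsection{The Toric Integral of the New Vector}\label{toric}

In this subsection $v\notin\Sigma_1$, that is, $K$ is split or $c\ge n$. Choose $\tau$ with $\CO_K=\CO[\tau]$. If $K$ is split, take $\tau=(1,0)$, the factors being numbered so that $\chi_1=\chi(\,\cdot\,,1)$ has conductor exponent $c$. Put $\theta=\varpi^c\tau$. Letting $K$ act on itself in the basis $(\theta,1)$ embeds it in $M_2(F)$, with
$$\theta\longmapsto\matrixx{\tr\,\theta}{1}{-\RN\theta}{0}.$$
Since $\RN\theta\in\fp^n$, an element $t=a+x\theta$ of $\CO_c^\times$ lies in $U_0(\fp^n)$, and its lower right entry is $a$. If $c>0$ then $\chi(t)=\omega(a)^{-1}$, while if $c=0$ both characters are unramified. In either case
\begin{equation}\label{eigen}
\sigma(t)W=\chi(t)^{-1}W,\qquad t\in\CO_c^\times.
\end{equation}
Define
$$\Phi(t)=\pair{\sigma(t)W,W'},\qquad I=\int_{K^\times/F^\times}\Phi(t)\chi(t)\,dt.$$

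\begin{lem}\label{radial}
Let $t=a+b\tau\in K^\times$. Suppose that $a=1$ if $K$ is split, and that $|a-1|\le|b|\le1$ if $K$ is a field. Then
$$\Phi(t)=\int_{F^\times}\psi(b\varpi^{-c}y)\,W(\RN(t)y)\,W'(y)\,d^\times y.$$
In particular, for such $t$ the value $\Phi(t)$ depends only on $|b|$ and $|\RN t|$.
\end{lem}

\begin{proof}
First let $a=1$, and put $x=b\varpi^{-c}$. Then
$$t=1+x\theta=\matrixx{\RN t}{x}{0}{1}\matrixx{1}{0}{-x\RN\theta}{1}.$$
The entry $x\RN\theta=b\varpi^c\RN\tau$ is zero if $K$ is split, and lies in $\fp^c\subset\fp^n$ otherwise. So the second factor fixes $W$, and the first sends it to $y\mapsto\psi(xy)W(\RN(t)y)$. This is the formula.

In general $t=1+b(\tau+u)$ with $u\in\CO$. Replacing $\tau$ by $\tau+u$ conjugates the embedding by $\smat{1}{0}{u\varpi^c}{1}$. This matrix fixes $W$ and $W'$, so $\Phi$ is unchanged and the first case applies.

The last assertion follows on multiplying $y$ by a unit.
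\end{proof}

\begin{prop}\label{main}
If $c>0$, then $I=\zeta(1)/i$. If $c=0$ and $K$ is split, then $I=L$.
\end{prop}

\begin{proof}
{\em Suppose $K$ is split.} Apply the lemma to $t=(z,1)=1+(z-1)\tau$, and replace $z$ by $z/y$. The integrals converge absolutely, as $\sigma\otimes\chi_1$ is unitary, and we get
$$I=\int_{F^\times}\psi(\varpi^{-c}z)W(z)\chi_1(z)\,d^\times z\cdot\int_{F^\times}\psi(-\varpi^{-c}y)W'(y)\chi_1^{-1}(y)\,d^\times y.$$
For $c=0$ this is $L(\frac12,\sigma\otimes\chi_1)L(\frac12,\wt\sigma\otimes\chi_1^{-1})=L$. For $c>0$ only the units contribute, because $\chi_1$ has conductor exponent $c$. The two factors are then conjugate Gauss sums, with product $\zeta(1)^2q^{-c}=\zeta(1)/i$.

\medskip
{\em Suppose $K$ is a field and $c>0$.} By the definition of $c$, the character $\chi$ is nontrivial on
$$H=(1+\varpi^{c-1}\CO_K)\cap\CO_K^\times.$$
So any coset of $H$ on which $\Phi$ is constant contributes nothing to $I$.

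Every class in $K^\times/F^\times$ contains an element $t=a+b\tau$ as in the lemma: scale so that $a=1$, $b\in\CO$, or $b=1$, $a\in\CO$. Assume $t\notin H$. We claim that all elements of $tH$ satisfy the hypothesis of the lemma, with the same $|b|$.
\begin{itemize}
\item If $c\ge2$, then $b\notin\fp^{c-1}$, and multiplication by $H$ does not change $a$ or $b$ modulo $\fp^{c-1}$.
\item If $c=1$, then $tH$ consists of nonunits of $\CO_K$ lying outside $\varpi\CO_K$. Every such element has $|b|=1$.
\end{itemize}
As $|\RN t|$ is also constant on $tH$, so is $\Phi$. Hence only $F^\times H/F^\times$ contributes to $I$.

The set $H\setminus\CO_c$ is nonempty. Its elements are units satisfying the hypothesis of the lemma with $|b|=q^{1-c}$. So on this set $\Phi$ takes the constant value
$$m=\int_{F^\times}\psi(y/\varpi)W(y)W'(y)\,d^\times y=\Omega-\int_{\CO^\times}\bigl(1-\psi(y/\varpi)\bigr)d^\times y=\Omega-\zeta(1).$$
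The set is stable under multiplication by $a\in H\cap F^\times$, so $\omega(a)m=m$ for all such $a$. For $t=a+b\tau\in H\cap\CO_c$ we have $a\in H\cap F^\times$ and $\chi(t)=\omega(a)^{-1}$. Therefore $m\chi(t)=m$, whereas $\Phi(t)\chi(t)=\Omega$ by \eqref{eigen}. Altogether,
$$\Phi\chi=m\chi+\zeta(1)\,1_{\CO_c^\times}\qquad\text{on }H.$$
The first term integrates to zero. The group $H\cap\CO_c^\times$ is the preimage in $H$ of the subgroup $F^\times\CO_c^\times/F^\times$ of $F^\times H/F^\times$, which has volume $1/i$. So $I=\zeta(1)/i$.
\end{proof}

\subsection{Admissible Orders}

\begin{lem}\label{orders}
Let $v\notin\Sigma_1$. Then $B$ is split, so that we may identify $B$ with $\End_F(K)$ compatibly with $K$. The admissible orders are the $K^\times$-conjugates of the orders $\smat{\CO}{\CO}{\fp^n}{\CO}$ in the bases $(\varpi^c\tau,1)$. If $c\ge n$, then $\tau$ is any generator of $\CO_K$ and the order does not depend on it. If $c<n$, then $\tau$ is one of the two nontrivial idempotents. In particular $\gamma=1$.
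\end{lem}

\begin{proof}
Clearly $B$ is split if $K$ is split or $n=0$. Otherwise Proposition \ref{main} shows that $w\mapsto\int\pair{\sigma(t)w,W'}\chi(t)dt$ is a nonzero element of $\Hom_{K^\times}(\sigma,\chi^{-1})$, so $B$ is split by Tunnell-Saito.

An order is admissible exactly when it has discriminant $\fp^n$ and equals $\End(\Lambda')\cap\End(\Lambda'')$ for lattices in $K$ with multiplier rings $\CO_c$ and $\CO_{\max(c-n,0)}$. This is the definition if $nc>0$, and is clear if $n=0$. If $c=0<n$, it holds because an order containing the diagonal ring $\CO\times\CO$ has the form $\smat{\CO}{\fp^j}{\fp^k}{\CO}$.

Every lattice $\Lambda$ is a $K^\times$-multiple of some $\CO_j$. Indeed, scale it so that $\Lambda\CO_K=\CO_K$. It then contains a unit, as $\CO_K$ has at most two maximal ideals, and dividing by this unit gives $\CO\subset\Lambda\subset\CO_K$.

After conjugating we may therefore take $\Lambda'=\CO_c$. Scale $\Lambda''$ by $F^\times$ so that it contains $\Lambda'$ with quotient $\CO/\fp^n$. Then $\Lambda''$ contains $1$, and hence its own multiplier ring. If $c\geq n$, comparing indices gives $\Lambda''=\CO_{c-n}$. If $c<n$, then $\Lambda''$ is a fractional ideal of $\CO\times\CO$ with $\Lambda''/\CO_K$ cyclic of length $n-c$ over $\CO$. In both cases $\Lambda''=\CO+\CO\varpi^{c-n}\tau$ with $\tau$ as stated. Conversely these lattices have the required multiplier rings, and their common stabilizer is the stated order.
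\end{proof}

The orders in the next lemma are those of Gross \cite{Gross}.

\begin{lem}\label{orders2}
Let $K$ be a field. The orders containing $\CO_K$ are the $R=\CO_K+\varpi_K^k\CO_B$, where $k\geq0$ and $\CO_B\supset\CO_K$ is maximal. The discriminant exponent of $R$ is $2k/e$ if $B$ is split, and $2k/e+1$ if not. If this exponent equals $n$ and $n\ge2$, then $\gamma=\zeta(1)/L(1,\eta)$.
\end{lem}

\begin{proof}
The first two assertions hold because $\CO_B/\CO_K$ is free of rank one over $\CO_K$, and passing to a suborder multiplies the norm of the reduced discriminant by the index.

Orders of equal discriminant have equal self-dual volume. The proportion of units in $\smat{\CO}{\CO}{\fp^n}{\CO}$ is $\zeta(1)^{-2}$ when $n\geq1$. So if $\rho(R)$ is the proportion of units in $R$, then
\begin{equation}\label{gamma}
\gamma=\zeta(1)^2\rho(R)\qquad(n\ge1).
\end{equation}
If $n\ge2$, then $k\ge e$ for $B$ split and $k\ge1$ for $B$ division. In both cases $\varpi_K^k\CO_B$ lies in the radical of $\CO_B$. The nonunits of $R$ therefore form the ideal $\varpi_K\CO_K+\varpi_K^k\CO_B$, with quotient $\CO_K/\varpi_K$. Thus $\rho(R)^{-1}=\zeta(1)L(1,\eta)$.
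\end{proof}

\subsection{Test Vector Lines}

\begin{lem}\label{lines}
The local space $V(\pi,\chi)$ is a line on which $\CO_{c_1}^\times$ acts by $\chi^{-1}$, and it pairs nontrivially with $V(\wt\pi,\chi^{-1})$. If $v\in\Sigma_1$, then $\beta^0=e$. If $v\notin\Sigma_1$, then $\Omega\beta^0=I$, possibly after a twist which preserves $n$, $c$ and $\Omega$.
\end{lem}

\begin{proof}
For $v\in\Sigma_1$ this follows from Tunnell-Saito, since $K^\times/F^\times$ is compact of volume $e$.

Let $v\notin\Sigma_1$. Conjugation by $K^\times$ does not affect $\beta^0$, so we may take $R$ in the form given by Lemma \ref{orders}. Suppose $\lambda$ is the upper left entry, and twist by $\omega^{-1}$. This replaces $\sigma$ by $\wt\sigma$ and $\chi(t)$ by $\chi(\bar t)^{-1}$, so it preserves $n$, $c$ and $\Omega$. It replaces $\lambda$ by the lower right entry, because the product of the diagonal entries is the determinant modulo $\fp^n$. For split $K$ it also exchanges the conductors of the two components of $\chi$, so the condition imposed on $\lambda$ still holds.

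We may thus assume that $\lambda$ is the lower right entry. The two spaces are then the new lines, and $\pair{W,W'}\ne0$ because the spaces of $U_1(\fp^n)$-invariants are dual to each other. For split $K$, the idempotent $\tau$ is as required in \S\ref{toric}. This follows from the condition on $\lambda$ if $0<c<n$, can be arranged by the choice of $\tau$ if $c\ge n$, and is automatic if $c=0$. So $\Omega\beta^0=I$, and \eqref{eigen} gives the action of $\CO_c^\times$.
\end{proof}

\subsection{Local Computations}\label{comp}

\begin{proof}[Proof of Proposition \ref{local}]
At a finite place it remains to check \eqref{goal}.

\s{\em The case $c_1>0$.} Here $\gamma=1$, and Proposition \ref{main} gives $J=L(1,\eta)/i=q^ci^{-2}$. If $n>0$, then $v\in\Sigma$. If $n=0$, then $\sigma$ is unramified and $\chi$ is ramified on each factor of $K$, so $L=1$. Either way \eqref{goal} holds.

\s{\em The case $c=0$, $K$ split.} Here $J=I=L$.

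\medskip
In the remaining finite cases $K$ is a field and $c_1=0$, so $i=1$, and either $c<n$ or $c=n=0$. When $c=0$ we make an unramified twist so that $\chi=1$ and $\omega=1$. Then $L=L(\frac12,\sigma)L(\frac12,\sigma\otimes\eta)$.

\s{\em The case $n\ge2$.} By (N2), $W=1_{\CO^\times}$ and $\Omega=1$. Lemmas \ref{orders2} and \ref{lines} give $J=e=2^{[v\in\Sigma_D]}$. If $v\notin\Sigma$, then $c=0$ and $\eta$ is unramified, so $L=1$ by (N2).

\s{\em The case $n=1$.} We must show $J=eL$. By (N2), $\sigma=\St\otimes\mu$ with $\mu^2=1$, so $\Omega=\zeta(2)$ and $L=L(1,\mu)L(1,\mu\eta)$. The transfer of $\sigma$ is the character $\mu\circ\RN$, so $B$ is division exactly when $\mu\in\{1,\eta\}$. In that case $R=\CO_B$ and $\rho(R)=1/\zeta(2)$, and \eqref{gamma} gives $J=e\zeta(1)L(1,\eta)=eL$. Otherwise $e=2$, $\mu(\varpi)=-1$, and $R$ is an Iwahori order. Then $\gamma=1$ and $J=2\zeta(2)/\zeta(1)=2L$.

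\s{\em The case $n=0$.} We must show $J=L$. Let $a$ be the Hecke eigenvalue of $\sigma$ and put $L_\pm=q/(q+1\mp a)$, so that $L_+=L(\frac12,\sigma)$. The unramified Rankin-Selberg integral quoted in Proposition \ref{Petersson} gives
$$\Omega=\frac{\zeta(1)L(1,\sigma,\ad)}{\zeta(2)}=\frac{q+1}{q-1}L_+L_-.$$
If $e=1$, then $\beta^0=1$ and $J=L_+L_-=L$. If $e=2$, then $\varpi_K$ lies in the double coset of $\diag(\varpi,1)$, which has degree $q+1$. Hence
$$\beta^0=1+\frac a{q+1}=\frac q{(q+1)L_-},\qquad J=\frac{q-1}q\,\Omega\beta^0=L_+=L.$$

\s{\em Infinite places.} If $K/F=\BC/\BR$, the two spaces are the dual eigenlines of $K^\times$ given by Tunnell-Saito. So $\beta^0=2$, and since $L(1,\eta)/\zeta(1)=1/\pi$ we get $J=2\Omega/\pi=C^{-1}$. If $K$ is split, conjugate so that $K$ is diagonal and the maximal compact subgroup is standard. The two spaces are then the new lines of $\sigma\otimes\chi_1$ and of its contragredient. These representations are unitary, so the lines are complex conjugate and pair nontrivially. As in Proposition \ref{main}, the toric integral is a product of two zeta integrals. This gives $\beta^0=L/\Omega(\sigma\otimes\chi_1)$ and $J=C^{-1}L$.
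\end{proof}

\s{\bf Remark}. By Lemmas \ref{orders} and \ref{orders2}, an admissible order exists unless $v\in\Sigma_1$ is inert and $\epsilon(B)\ne(-1)^n$. This exception does occur. Take $q$ odd, $\mu$ ramified quadratic, $\sigma=\St\otimes\mu$ and $\chi=\mu\circ\RN$; then $n=2$, $c=1$ and $B$ is division. An exceptional place has $n\ge2$, by the case $n=1$ above, and there one can use an order of discriminant $\fp^{n+1}$ containing $\CO_K$. The line $V(\pi,\chi)$ and the value of $\rho$ found in Lemma \ref{orders2} are unaffected, while $\gamma$ is divided by $q$. So Theorems \ref{GZ}, \ref{W} and \ref{variation} hold for such an order, with the right side multiplied by $q_v$ for each exceptional $v$.

\end{document}
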